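\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cUc}{\check{\mathcal{U}}}
\newcommand{\Rc}{\check{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\op}{\mathrm{op}}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\emptyset}{\varnothing}

\title[Ringel Duality for Matroidal Schur Algebras]{A Short Proof of Ringel Duality for Matroidal Schur Algebras}
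\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $k$ be a principal ideal domain and let $M$ be a matroid on a finite set $I$, with weights $a\colon I\to k^\times$. Braden and Mautner~\cite{BM17} attached to these data two $k$-algebras $R(M)$ and $\Rc(M)$, the \emph{matroidal Schur algebras}, and proved that they are quasi-hereditary and Ringel dual to one another. We give a short proof of their theorem, for all $k$, $M$ and $a$. It uses only linear algebra and the first properties of matroid minors and duals.

\subsection{Background and motivation}
Both algebras are defined as algebras of operators on a ring $\cB$ spanned by the bases of certain minors of $M$. One is generated by left multiplications by a subring $\cU$ and their adjoints, and the other by right multiplications by a subring $\cUc$ and their adjoints.

The proof in~\cite{BM17} has three main parts. The orthogonal complements of $\cU$ and $\cUc$ are determined, using the homology of the independence complex, a count of passive bases~\cite{Bj92} and a lexicographic induction. The two actions are shown to commute, using Denham's Laplacians~\cite{Denham} over a ring of generic weights, a lemma on contracting cycles and an analysis of modular pairs of flats. Quasi-heredity is then deduced from cellularity, by a criterion of K\"onig--Xi~\cite{KX} and a reduction to residue fields~\cite{CPS}.

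Two later papers are closely related. For unimodular arrangements, with trivial weights and field coefficients, the duality is realized in~\cite{BM19} by perverse sheaves on hypertoric varieties. Mautner~\cite{Mau26} has recently defined an extended algebra by generators and relations, proved it quasi-hereditary through a triangular decomposition, and recovered the unweighted $\Rc(M)$ as a quotient of an idempotent truncation. As he points out, matroid duality does not in general give Ringel duality for the extended algebras.

\subsection{Summary and outline}
We prove the following statement, in which the dual matroid $M^*$ carries the same weights as $M$.

\begin{theorem}[{\cite[Theorem 1.1]{BM17}}]\label{thm:main}
The algebras $R(M)$ and $\Rc(M)$ are quasi-hereditary with respect to the cyclic flats of $M$, ordered by inclusion and by reverse inclusion respectively. They are Ringel dual: $\cB$ is a tilting generator for both, and each is the centralizer of the other. Moreover, the Hodge star induces an isomorphism $\Rc(M)\cong R(M^*)$.
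\end{theorem}

None of the tools listed above is needed, for two reasons.

First, we never compute $\cU^\perp$ or $\cUc^\perp$. It is enough to describe $\cU$ as a joint kernel of operators from $\Rc$, and this description needs no information about ranks or torsion. In Section~\ref{sec:setup} we filter both $R$ and $\cB$ by kernels. The layers of these filtrations are visibly heredity ideals and sums of standard modules, over $k$ itself.

Second, the vanishing that makes the two actions commute has a direct proof (Lemma~\ref{lem:leading}). After passing to leading terms for a suitable grading, it becomes the statement that a boundary in a simplex pairs to zero with a cocycle. Section~\ref{sec:matroid} contains this argument and completes the proof.

These two points are the contribution of this note. The construction, and its division into a formal part and a matroid part, are those of~\cite{BM17}. Proposition~\ref{prop:heredity} shortens the argument of \cite[Proposition 2.6]{BM17}; a similar filtration of endomorphisms of tilting modules appears in~\cite{AST}. The factorization in Section~\ref{sec:C2} and, up to signs, the map $\D$ in Section~\ref{sec:duality} also come from~\cite{BM17}. All of these are proved below. We do not revisit the semisimplicity criterion of~\cite{BM17}, which is a separate application of the Brylawski--Varchenko determinant formula.

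\section{Algebraic setup}\label{sec:setup}

In this section we give two conditions under which an algebra of operators is quasi-hereditary and the module it acts on is a tilting generator. All tensor products are over $k$. We start from the following data.

\begin{itemize}
\item A finite poset $\cF$.
\item A $k$-algebra $(\cB,\ast)$, free of finite rank, with orthogonal idempotents $1_x$ $(x\in\cF)$ summing to $1$. We write $\cB^x=1_x\ast\cB$, $\cB_y=\cB\ast 1_y$ and $\cB^x_y=\cB^x\cap\cB_y$, and we assume that $\cB^x_x=k1_x$ and that $\cB^x_y=0$ unless $x\le y$.
\item A perfect symmetric pairing on $\cB$ for which distinct summands $\cB^x_y$ are orthogonal and $\la 1_x,1_x\ra=1$.
\item Subalgebras $\cU,\cUc\subset\cB$ which contain every $1_x$ and are $k$-module direct summands of $\cB$. We index their pieces in the same way.
\end{itemize}

Let $\lambda_b$ and $\rho_b$ be left and right multiplication by $b\in\cB$, and let $\dagger$ denote the adjoint. The definitions give
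\begin{equation}\label{eq:adjoints}
\begin{aligned}
\text{for } u\in\cB_x:&\quad \lambda_u^\dagger\cB_y\subset\cB^x_y, &\quad \lambda_u^\dagger b&=\la u,b\ra 1_x \ \text{ if } b\in\cB_x;\\
\text{for } v\in\cB^y:&\quad \rho_v^\dagger\cB^x\subset\cB^x_y, &\quad \rho_v^\dagger c&=\la c,v\ra 1_y \ \text{ if } c\in\cB^y.
\end{aligned}
\end{equation}

\begin{definition}\label{def:R}
The algebra $R\subset\End_k(\cB)$ is generated by $\lambda_u$ and $\lambda_u^\dagger$ for $u\in\cU$. The algebra $\Rc\subset\End_k(\cB)^{\op}$ is generated by $\rho_v$ and $\rho_v^\dagger$ for $v\in\cUc$.
\end{definition}

Both algebras are stable under $\dagger$. In formulas, a product of operators always means their composition in $\End_k(\cB)$. For the rest of this section we assume two axioms.

\begin{enumerate}
\item[C1.] $\lambda_u^\dagger\rho_v=\rho_v\lambda_u^\dagger$ for all $u\in\cU$ and $v\in\cUc$.
\item[C2.] If $b\in\cB^x_z$ is orthogonal to $\cB^x_y\ast\cUc^y_z$ for every $y<z$, then $b\in\cU$.
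\end{enumerate}

Axiom C1, the identity $\lambda_u\rho_v=\rho_v\lambda_u$ and their adjoints show that $R$ commutes with $\Rc$.

\begin{lemma}\label{lem:kernel}
For each $x\in\cF$,
\[
\cU_x=\{b\in\cB_x\mid \rho_v^\dagger b=0\text{ for all }y<x\text{ and }v\in\cUc^y_x\}=R\,1_x.
\]
\end{lemma}

\begin{proof}
The middle term is an $R$-submodule of $\cB_x$. It contains $1_x$, since $\cB^x_y=0$ for $y<x$. Hence it contains $R\,1_x$, which contains $\cU_x$. By C2 it is contained in $\cU_x$.
\end{proof}

We now fix our terminology for quasi-hereditary algebras. Call $(\Gamma,x)$ a \emph{step} if $x\notin\Gamma$ and both $\Gamma$ and $\Gamma':=\Gamma\cup\{x\}$ are downward closed subsets of $\cF$. For a step,
\begin{equation}\label{eq:step}
y<x\ \Longrightarrow\ y\in\Gamma\ \Longrightarrow\ \cB^x_y=0.
\end{equation}

Let $A$ be a $k$-algebra with two-sided ideals $J(\Gamma)$, indexed by the downward closed sets and decreasing from $J(\emptyset)=A$ to $J(\cF)=0$. Suppose that for each step the quotient $\bar A=A/J(\Gamma')$ has an idempotent $e$ such that $e\bar Ae\cong k$, the $k$-modules $\bar Ae$ and $e\bar A$ are free of finite rank, and multiplication is an isomorphism
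\begin{equation}\label{eq:heredity}
\bar Ae\otimes e\bar A\xrightarrow{\ \sim\ }J(\Gamma)/J(\Gamma').
\end{equation}
Then all the quotients $A/J(\Gamma)$ are $k$-free. Each layer \eqref{eq:heredity} is an idempotent ideal, and is a projective $\bar A$-module whose endomorphism ring is a matrix algebra over $k$. So $A$ is, by definition, (split) \emph{quasi-hereditary} with poset $\cF$; see \cite{CPS} and \cite[Section 4]{Rouquier}. Its \emph{standard} and \emph{costandard} modules are $\Delta_x=\bar Ae$ and $\nabla_x=\Hom_k(e\bar A,k)$.

A module is \emph{tilting} if it has a finite filtration by standard modules and another by costandard modules. A sum $T=\bigoplus_{z\in\cF}T_z$ of tilting modules is a \emph{tilting generator} if each $T_z$ contains $\Delta_z$, with quotient filtered by modules $\Delta_x$ for $x<z$. The algebra $\End_A(T)^{\op}$ is then a \emph{Ringel dual} of $A$ \cite{Ringel,Rouquier}.

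\begin{proposition}\label{prop:heredity}
We have $R=\End_{\Rc}(\cB)$. This algebra is quasi-hereditary with poset $\cF$ and standard modules $\Delta_x\cong\cU_x$.
\end{proposition}

\begin{proof}
The algebra $A=\End_{\Rc}(\cB)$ contains $R$, is stable under $\dagger$, and preserves each $\cB_y$. Therefore
\[
J(\Gamma)=\{s\in A\mid s\cB_y=0\text{ for all }y\in\Gamma\}
\]
is a $\dagger$-stable two-sided ideal. Fix a step $(\Gamma,x)$. Restriction to $\cB_x$ embeds $J(\Gamma)/J(\Gamma')$ in $\End_k(\cB_x)$. We identify the latter with $\cB_x\otimes\cB_x$, letting $b\otimes b'$ act as $\la b',-\ra\, b$, so that $\dagger$ exchanges the factors. We claim that
\begin{equation}\label{eq:layerR}
J(\Gamma)/J(\Gamma')=\cU_x\otimes\cU_x .
\end{equation}

For $u,u'\in\cU_x$, the operator $\lambda_u\lambda_{u'}^\dagger$ lies in $J(\Gamma)$ and restricts to $u\otimes u'$, by \eqref{eq:adjoints} and \eqref{eq:step}. Conversely, let $s\in J(\Gamma)$. If $y<x$ and $v\in\cUc^y_x$, then
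\[
\rho_v^\dagger s\,\cB_x=s\rho_v^\dagger\,\cB_x\subset s\,\cB_y=0,
\]
so $s\cB_x\subset\cU_x$ by Lemma~\ref{lem:kernel}. The same holds for $s^\dagger$. Thus $s$ restricts to an element of $(\cU_x\otimes\cB_x)\cap(\cB_x\otimes\cU_x)$, and this intersection is $\cU_x\otimes\cU_x$ because $\cU_x$ is a direct summand of $\cB_x$. The claim follows.

Every layer is therefore spanned by images of operators $\lambda_u\lambda_{u'}^\dagger\in R$, so $A=R$. Let $e$ be the idempotent $1_x\otimes1_x$ in \eqref{eq:layerR}. Since $R\,1_x=\cU_x$, we have
\[
\bar Ae=\cU_x\otimes 1_x,\qquad e\bar A=1_x\otimes\cU_x,\qquad e\bar Ae=ke .
\]
Finally $(u\otimes1_x)(1_x\otimes u')=u\otimes u'$, which gives \eqref{eq:heredity}.
\end{proof}

The same method applies to the module $\cB$.

\begin{proposition}\label{prop:tilting}
The module $\cB=\bigoplus_z\cB_z$ is a tilting generator for $R$.
\end{proposition}

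\begin{proof}
Fix $z$, and consider the $R$-submodules
\[
N(\Gamma)=\{b\in\cB_z\mid\rho_v^\dagger b=0\text{ for all }y\in\Gamma\text{ and }v\in\cUc^y_z\}.
\]
For a step $(\Gamma,x)$, sending $b$ to the map $v\mapsto\rho_v^\dagger b$ gives an $R$-linear embedding of $N(\Gamma)/N(\Gamma')$ in $\Hom_k(\cUc^x_z,\cB_x)$. We claim that
\begin{equation}\label{eq:layerB}
N(\Gamma)/N(\Gamma')=\Hom_k(\cUc^x_z,\cU_x).
\end{equation}

Let $b\in N(\Gamma)$ and $v\in\cUc^x_z$. If $y<x$ and $v'\in\cUc^y_x$, then $\rho_{v'}^\dagger\rho_v^\dagger b=\rho_{v'\ast v}^\dagger b=0$. So $\rho_v^\dagger b\in\cU_x$ by Lemma~\ref{lem:kernel}. Conversely, let $u\in\cU_x$ and $c\in\cB^x_z$. For $v\in\cUc$ we have $\rho_v^\dagger(u\ast c)=u\ast\rho_v^\dagger c$. By \eqref{eq:adjoints} and \eqref{eq:step}, it follows that $u\ast c$ lies in $N(\Gamma)$ and is sent to the map $v\mapsto\la c,v\ra u$. Such maps span the right side of \eqref{eq:layerB}, since every linear form on the direct summand $\cUc^x_z$ of $\cB^x_z$ is $\la c,-\ra$ for some $c$. The claim follows.

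The layer \eqref{eq:layerB} is a direct sum of copies of $\Delta_x$, and is a single copy when $x=z$. Now enlarge $\Gamma$ step by step from $\emptyset$ to $\{y\mid y\le z\}$; the last element added is $z$. Then $N(\Gamma)$ decreases from $\cB_z$ to $0$, because $\rho_{1_z}^\dagger$ is the identity on $\cB_z$. This is a standard filtration of the required shape.

Let $R$ act on the $k$-dual of a left module through $\dagger$. This duality is exact on $k$-free modules, and the pairing makes $\cB_z$ self-dual. It takes $\Delta_x$ to $\nabla_x$, since $\dagger$ exchanges $\bar Ae$ and $e\bar A$. Hence $\cB_z$ also has a costandard filtration.
\end{proof}

\section{Ringel duality for matroids}\label{sec:matroid}

In this section we recall the data that~\cite{BM17} attaches to a weighted matroid, verify C1 and C2, and compare $M$ with $M^*$.

\subsection{Matroid notation}
Write $\rk$ for the rank function of $M$ and $X^c$ for $I\setminus X$. A flat is \emph{cyclic}, or coloop-free, if it is a union of circuits. Let $\cF$ be the set of cyclic flats ordered by inclusion; this is opposite to the order used in~\cite{BM17}. For $E\subset F\subset I$, let $M^E_F$ be the minor on $F\setminus E$ obtained by restricting to $F$ and contracting $E$. We use the following elementary facts~\cite{Oxley}.

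\begin{enumerate}
\item[(a)] Let $E\subset F\subset G$. A basis of $M^E_G$ has at most $\rk F-\rk E$ elements in $F$. If $S$ is a basis of $M^E_F$, then the bases of $M^E_G$ containing $S$ are the sets $S\cup T$ with $T$ a basis of $M^F_G$.
\item[(b)] The cyclic flats of $M^*$ are the complements of those of $M$, and the dual of $M^E_F$ is $(M^*)^{F^c}_{E^c}$.
\end{enumerate}

\subsection{The rings $\cB$, $\cU$ and $\cUc$}
For $X\subset I$, let $\Lambda(X)$ be the exterior algebra over $k$ on generators $e_i$, $i\in X$. An ordering of $I$ determines monomials $e_S$ for $S\subset I$. Put $a(S)=\prod_{i\in S}a(i)$, and give $\Lambda(I)$ the pairing in which distinct monomials are orthogonal and $\la e_S,e_S\ra=a(S)^{-1}$.

Let $\iota_x$ be the adjoint of $x\wedge-$. Then $\iota_{x\wedge y}=\iota_y\iota_x$, and $\iota_{e_i}$ is the antiderivation which sends $e_i$ to $a(i)^{-1}$ and kills the other generators. Consequently
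\begin{equation}\label{eq:disjoint}
\iota_x(y\wedge z)=(\iota_xy)\wedge z\qquad\text{for }x\in\Lambda(X),\ y\in\Lambda(I),\ z\in\Lambda(X^c).
\end{equation}
Set
\[
\omega_X=\sum_{i\in X}a(i)e_i,\qquad \delta_X=\omega_X\wedge-,\qquad \partial_X=\iota_{\omega_X}.
\]
Thus $\partial_X$ is adjoint to $\delta_X$. It is the antiderivation sending $e_i$ to $1$ for $i\in X$ and to $0$ for $i\notin X$.

\begin{definition}
For cyclic flats $E\subset F$, let $\cB^E_F\subset\Lambda(F\setminus E)$ be the span of the $e_S$ with $S$ a basis of $M^E_F$, and let
\[
\cU^E_F=\cB^E_F\cap\Ker\partial_{F\setminus E},\qquad \cUc^E_F=\cB^E_F\cap\Ker\delta_{F\setminus E}.
\]
Let $\cB$, $\cU$ and $\cUc$ be the external orthogonal direct sums of these modules over all such pairs. The product $\ast$ is given by the wedge product $\cB^E_F\otimes\cB^F_G\to\cB^E_G$, and is zero when the middle indices differ.
\end{definition}

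The product is well defined by (a). For $x\in\cB^E_F$ and $y\in\cB^F_G$ we have
\[
\partial_{G\setminus E}(x\wedge y)=(\partial_{F\setminus E}x)\wedge y\pm x\wedge\partial_{G\setminus F}y,
\]
and the same formula holds for $\delta$. Hence $\cU$ and $\cUc$ are subalgebras, and they contain each $1_E=1\in\cB^E_E$. They are direct summands, being kernels of maps between free modules of finite rank over a principal ideal domain. So we have data as in Section~\ref{sec:setup}. The algebras of Definition~\ref{def:R} are the matroidal Schur algebras $R(M)$ and $\Rc(M)$ of~\cite{BM17}.

\subsection{Proof of Axiom C1}
The essential point is the following vanishing.

\begin{lemma}\label{lem:leading}
Let $D,E,F,G\in\cF$ satisfy $D\subset E\subset G$, $D\subset F\subset G$ and $F\not\subset E$. Then $\cU^D_F\ast\cB^F_G$ is orthogonal to $\cB^D_E\ast\cUc^E_G$.
\end{lemma}

\begin{proof}
Take $x$ in the first space and $y$ in the second, and put $X=F\setminus E$. By the definitions of $\cU$ and $\cUc$ we have $\partial_Fx=0$ and $\delta_{G\setminus E}\,y=0$, that is,
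\begin{equation}\label{eq:closed}
(\partial_X+\partial_{E\cap F})\,x=0,\qquad(\delta_X+\delta_{G\setminus(E\cup F)})\,y=0.
\end{equation}

Grade $\Lambda(I)$ by giving $e_S$ the \emph{height} $|S\cap E|+|S\cap F|$. Put $p=\rk E-\rk D$ and $q=\rk F-\rk D$. Every basis $S$ of $M^D_G$ satisfies $|S\cap E|\le p$ and $|S\cap F|\le q$, so $x$ and $y$ have no terms of height greater than $p+q$. Let $x_0$ and $y_0$ be their components of height $p+q$. Every monomial of $y$ attains the first bound, and every monomial of $x$ attains the second. A monomial common to both thus has height $p+q$, and so $\la x,y\ra=\la x_0,y_0\ra$.

The four operators in \eqref{eq:closed} change height by $-1$, $-2$, $+1$ and $0$ respectively. Taking the component of height $p+q-1$ in the first equation and of height $p+q+1$ in the second gives
\[
\partial_Xx_0=0,\qquad\delta_Xy_0=0.
\]
Since $X$ is nonempty, we may choose $i\in X$. Then $x_0=\partial_X(e_i\wedge x_0)$, and therefore $\la x_0,y_0\ra=\la e_i\wedge x_0,\delta_Xy_0\ra=0$.
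\end{proof}

To prove C1, let $u\in\cU^D_F$ and $v\in\cUc^E_G$. Both $\lambda_u^\dagger\rho_v$ and $\rho_v\lambda_u^\dagger$ map $\cB^D_E$ to $\cB^F_G$ and kill the other summands. So we may assume that $D\subset E$ and $F\subset G$, and we must show that
\[
\lambda_u^\dagger(c\ast v)=(\lambda_u^\dagger c)\ast v\qquad\text{for }c\in\cB^D_E.
\]
If $F\not\subset E$, the right side is zero because $\cB^F_E=0$, and the left side is zero by Lemma~\ref{lem:leading}. If $F\subset E$, then (a) shows that $\iota_u$ maps $\cB^D_E$ into $\cB^F_E$ and $\cB^D_G$ into $\cB^F_G$. It therefore agrees with $\lambda_u^\dagger$ on both, and the identity is a case of \eqref{eq:disjoint}. \qed

\subsection{Proof of Axiom C2}\label{sec:C2}
Let $b\in\cB^E_F$ be orthogonal to $\cB^E_G\ast\cUc^G_F$ for all cyclic flats $G\subsetneq F$. To prove that $\partial_{F\setminus E}\,b=0$, it suffices to show that $\la\partial_{F\setminus E}\,b,e_S\ra=0$ whenever $S$ is a basis of $M^E_F$ with one element removed.

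The closure $H$ of $E\cup S$ is a flat of rank $\rk F-1$ contained in $F$. Let $K$ be the set of coloops of the restriction of $M$ to $H$. Then $G=H\setminus K$ is a cyclic flat, and it contains $E$ because $E$ is a union of circuits. The basis $S$ of $M^E_H$ is the disjoint union of $K$ and a basis $T$ of $M^E_G$. For each $i\in F\setminus H$ the set $K\cup\{i\}$ is a basis of $M^G_F$, so
\[
v:=\delta_{F\setminus G}\,e_K=\omega_{F\setminus H}\wedge e_K
\]
lies in $\cB^G_F$. It lies in $\cUc^G_F$ because $\delta_{F\setminus G}^2=0$. No basis of $M^E_F$ is contained in $H$, and hence
\[
\la\partial_{F\setminus E}\,b,e_S\ra=\la b,\omega_{F\setminus E}\wedge e_S\ra=\la b,\omega_{F\setminus H}\wedge e_S\ra=\pm\la b,e_T\ast v\ra=0,
\]
as required. \qed

\subsection{Matroid duality}\label{sec:duality}
We mark with a prime the rings attached to $M^*$. Let $E\subset F$ be cyclic flats and put $X=F\setminus E$. Define a Hodge star $\D\colon\Lambda(X)\to\Lambda(X)$, depending on the pair $(E,F)$, by
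\[
\iota_x\,e_{E^c}=e_{F^c}\wedge\D x .
\]
Then $\D e_S=\pm a(S)^{-1}e_{X\setminus S}$. So $\D$ is bijective and multiplies the pairing by $a(X)^{-1}=a(E)/a(F)$. By (b) it maps $\cB^E_F$ onto $(\cB')^{F^c}_{E^c}$. Summing over all pairs gives a linear isomorphism $\D\colon\cB\to\cB'$.

\begin{lemma}\label{lem:duality}
As sets of operators on $\cB'$,
\[
\D\,\Rc(M)\,\D^{-1}=R(M^*)\qquad\text{and}\qquad\D\,R(M)\,\D^{-1}=\Rc(M^*).
\]
\end{lemma}

\begin{proof}
For $x\in\Lambda(X)$ we have
\[
e_{F^c}\wedge\D(x\wedge\omega_X)=\partial_X(e_{F^c}\wedge\D x)=\pm\, e_{F^c}\wedge\partial_X\D x,
\]
so $\D\delta_X=\pm\partial_X\D$ in each degree. On $\Lambda(X)$ the adjoint of $\D$ is a unit multiple of $\D^{-1}$, so taking adjoints gives $\D\partial_X=\pm\delta_X\D$. Hence $\D\cUc=\cU'$ and $\D\cU=\cUc'$.

For $x\in\cB^E_F$ and $y\in\cB^F_G$, equation \eqref{eq:disjoint} gives
\[
\iota_{x\wedge y}\,e_{E^c}=\iota_y(e_{F^c}\wedge\D x)=e_{G^c}\wedge\D y\wedge\D x .
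\]
Thus $\D$ reverses products, and $\D\rho_x\D^{-1}=\lambda_{\D x}$. Now $\rho_x$ is a sum of maps $\cB^D_E\to\cB^D_F$, and $\D$ rescales the pairings on source and target by $a(D)/a(E)$ and $a(D)/a(F)$. The ratio of these factors is the unit $a(X)$, for every $D$. Therefore $\D\rho_x^\dagger\D^{-1}=a(X)\lambda_{\D x}^\dagger$. In the same way, $\D\lambda_x\D^{-1}=\rho_{\D x}$ and $\D\lambda_x^\dagger\D^{-1}=a(X)\rho_{\D x}^\dagger$. So conjugation by $\D$ matches the generators of the algebras up to units.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Axioms C1 and C2 hold for every weighted matroid. By Propositions~\ref{prop:heredity} and~\ref{prop:tilting}, the algebra $R(M)$ is quasi-hereditary with poset $\cF$, has $\cB$ as a tilting generator, and is the centralizer of $\Rc(M)$.

By Lemma~\ref{lem:duality}, the map $s\mapsto\D s\D^{-1}$ is an isomorphism $\Rc(M)^{\op}\to R(M^*)$. Composing it with $\dagger$ gives the isomorphism
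\[
\Rc(M)\xrightarrow{\ \sim\ }R(M^*),\qquad s\mapsto\D s^\dagger\D^{-1}.
\]
Now apply the two propositions to $M^*$, whose poset of cyclic flats is $\cF^{\op}$, and transport them along $\D$. They say that $\Rc(M)$ is quasi-hereditary with poset $\cF^{\op}$, that the right $\Rc(M)$-module $\cB$ is a tilting generator, and that $\Rc(M)=\End_{R(M)}(\cB)^{\op}$.
\end{proof}

\begin{remark}
The ordering of $I$ enters only through the signs of the monomials $e_{E^c}$ in the definition of $\D$. Changing it alters the isomorphism $\Rc(M)\cong R(M^*)$ only by conjugation by an element $\sum_{E\in\cF}\pm\lambda_{1_{E^c}}$ of $R(M^*)$.
\end{remark}

\end{document}
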